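\documentclass[12pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cl}{cl}
\def\dd{\hbox{-}}
\newcommand{\mca}{\mathcal}
\newcommand{\poi}{\mathbb N}
\newcounter{claimno}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claimno}\noindent(\theclaimno) \textit{#1}\par\medskip}

\title{A Short Proof for Induced Cycles of Many Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cl(G)$ count the lengths that occur among the induced cycles of a graph $G$. Chudnovsky and Maier proved that if $G$ has no induced $K_{t+1}$ or $K_{t,t}$, then its treewidth is bounded in terms of $t$ and $\cl(G)$. We give a short proof of this theorem. It relies only on the theorems of Ramsey and Menger and on the duality between treewidth and brambles.
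\end{abstract}

\maketitle

\section{Introduction}

We write $\poi$ for the positive integers and $\poi_k$ for $\{1,\dots,k\}$. All graphs are finite and simple. We say that $G$ \emph{contains} $H$ when some induced subgraph of $G$ is isomorphic to $H$. The word \emph{path} always means an induced path, possibly with only one vertex, and the \emph{length} of a path or cycle is its number of edges.

We do not distinguish a set of vertices from the subgraph it induces, or a vertex $v$ from $\{v\}$. Connected sets are nonempty. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$. Two sets $X,Y$ \emph{touch} if $N[X]\cap Y\neq\varnothing$, and are \emph{anticomplete} otherwise. In particular, anticomplete sets are disjoint.

A \emph{tree decomposition} of $G$ assigns a subset of $V(G)$, called a \emph{bag}, to each node of a tree. Each edge must have both ends in some bag, and the bags containing any given vertex must form a nonempty subtree. The \emph{treewidth} $\tw(G)$ is the least $w$ for which this can be done with bags of size at most $w+1$. We let $\cl(G)$ be the number of integers that are lengths of induced cycles of $G$, triangles included.

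Wei{\ss}auer \cite{Weissauer} showed that a graph of large treewidth has a large complete bipartite subgraph or a long induced cycle. Chudnovsky and Maier \cite[Theorem 1.3]{CM} strengthened this as follows, and used the result to test in polynomial time whether $\cl(G)\ge3$.

\begin{restatable}[Chudnovsky, Maier \cite{CM}]{theorem}{mainThm}
\label{thm:main}
Given $c,t\in\poi$, one can choose $f_{\ref{thm:main}}=f_{\ref{thm:main}}(c,t)\in\poi$ so that each graph $G$ of treewidth at least $f_{\ref{thm:main}}$ satisfies at least one of the following.
\begin{enumerate}[\rm (a)]
\item $G$ contains $K_{t+1}$ or $K_{t,t}$.
\item $\cl(G)\ge c$.
\end{enumerate}
\end{restatable}

Their proof, the only earlier one we know of, imports five structural results from the series \emph{Induced subgraphs and tree decompositions}. It then runs a recursion through tailed thetas, kites and fleets. The proof given here needs none of this. It is organized around the following statement, which holds with no restriction on cliques or complete bipartite subgraphs.

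\begin{restatable}{theorem}{pathThm}
\label{thm:path}
Given $c\in\poi$, there is an integer $f_{\ref{thm:path}}=f_{\ref{thm:path}}(c)\ge2$ for which the following holds. Let $\cl(G)\le c$, let $P$ be a path in $G$, and let $A$ be a connected set anticomplete to $P$. Then some set $Z\subseteq P$ with $|Z|\le f_{\ref{thm:path}}$ touches every connected set that touches both $A$ and $P$.
\end{restatable}

\subsection{Key structures}

A \emph{split cycle} is a pair $(X,Y)$ of disjoint paths $X=x_0\dd\cdots\dd x_p$ and $Y=y_0\dd\cdots\dd y_q$ such that $x_0\dd\cdots\dd x_p\dd y_q\dd\cdots\dd y_0\dd x_0$ is an induced cycle. The words \emph{first} and \emph{last} refer to these numberings. A \emph{jump over $(X,Y)$} is a path $W$, disjoint from $X\cup Y$, with ends $v,w$ (possibly equal) such that
\begin{itemize}
\item $v$ has a neighbor in $X$, and no other vertex of $W$ does; and
\item $w$ has a neighbor in $Y$, and no other vertex of $W$ does.
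\end{itemize}
If $x_a$ is the first neighbor of $v$ in $X$ and $y_b$ is the first neighbor of $w$ in $Y$, then the \emph{span} of the jump is $a+b$.

Let $x,z$ be distinct nonadjacent vertices. Following \cite{CM}, we call a set of $n$ paths from $x$ to $z$ an \emph{$n$-banana} if their interiors are pairwise disjoint, and an \emph{$n$-theta} if their interiors are pairwise anticomplete. In this paper, an \emph{$(m,n)$-block} is a stable set of $m$ vertices, every two of which are the ends of an $n$-banana. Nothing is assumed about how the bananas of different pairs interact.

Finally, $G$ is \emph{$(c,s)$-tame} if $\cl(G)\le c$ and $G$ has no subgraph, induced or not, isomorphic to $K_{s,s}$.

\subsection{Proof outline and organization}

In Section \ref{sec:jumps}, we observe that the span of a jump is determined, up to a small error, by the lengths of a few induced cycles. Hence only boundedly many spans occur, and Theorem \ref{thm:path} follows. In Section \ref{sec:reduction}, we apply Theorem \ref{thm:path} to a bramble and reduce Theorem \ref{thm:main} to showing that tame graphs have no large block. In Section \ref{sec:theta}, we prove that in a tame graph, the ends of a large banana are also the ends of a large theta. In Section \ref{sec:clique}, we use these thetas to turn a large block into an induced subdivision of a complete graph, which Theorem \ref{thm:path} forbids.

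Several ideas come from earlier work. Both \cite{Weissauer} and \cite{CM} pass through blocks, and Theorem \ref{thm:path} takes over the role of the domes of \cite{CM}. Lemma \ref{lem:bramble} uses the path argument of Gy\'arf\'as \cite{Gyarfas}; for a similar thinning of the path in graphs excluding a fan as an induced minor, see \cite{CGKM}. The passage from dominated separators to blocks is a bramble version of an argument of Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl \cite{CGHLS}; see also \cite{DGM}. The shortest cycle formed by two touching paths of a banana, used in Lemma \ref{lem:theta}, appears in \cite{Weissauer}. Section \ref{sec:clique} is a Ramsey argument of a familiar kind, comparable to the lemma of Chudnovsky, Hajebi and Spirkl quoted as \cite[Lemma 3.3]{CM}. To our knowledge, the new ingredients are the counting of spans in Section \ref{sec:jumps} and the halving step in Lemma \ref{lem:theta}.

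\section{Jumps and paths}
\label{sec:jumps}

The goal of this section is Theorem \ref{thm:path}.

\subsection{Counting spans}

\begin{lemma}
\label{lem:jump}
If $\cl(G)\le c$, then the spans of all jumps over all split cycles of $G$ lie in a set $F$ of at most $f_{\ref{lem:jump}}(c)=7(2c+1)^7$ integers.
\end{lemma}

\begin{proof}
Let $L$ be the set of lengths of induced cycles of $G$. Define $F$ to be the set of integers $\sigma$ such that $2\sigma$ is the sum of seven terms from $L\cup(-L)\cup\{0\}$ and one term from $\{-6,\dots,0\}$. Then $|F|\le 7(2c+1)^7$.

Let $X,Y,W,v,w,a,b$ be as in the definition of a jump. Let $x_{a'}$ be the last neighbor of $v$ in $X$, and let $y_{b'}$ be the last neighbor of $w$ in $Y$. Write $\omega$ for the length of $W$, and put $\ell=p+q+2\in L$. If $(a,b)=(p,q)$, then $2(a+b)=2\ell-4$, and if $(a',b')=(0,0)$, then $a+b=0$. In both cases $a+b\in F$, so assume that neither holds.

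Now $W\cup\{x_0,\dots,x_a,y_0,\dots,y_b\}$ is an induced cycle of length $\ell_1=\omega+a+b+3$. If $v=w$, then $2(a+b)=2\ell_1-6$ and we are done. So let $v\ne w$. Then $W\cup\{x_{a'},\dots,x_p,y_{b'},\dots,y_q\}$ is an induced cycle of length $\ell_2=\omega+(p-a')+(q-b')+3$. Eliminating $\omega$ gives
\[
2(a+b)=\ell_1-\ell_2+\ell-2-(a'-a)-(b'-b).
\]
If $a'-a\ge2$, then replacing $x_{a+1},\dots,x_{a'-1}$ by $v$ in $X\cup Y$ yields an induced cycle of length $\ell-(a'-a)+2$. Thus $a'-a$ is $0$, $1$, or $\ell-\ell_3+2$ for some $\ell_3\in L$. The same is true of $b'-b$, and therefore $a+b\in F$.
\end{proof}

\subsection{Handling paths}

We restate the theorem before proving it.

\pathThm*

\begin{proof}
Define $K=f_{\ref{lem:jump}}(c)$ and $f_{\ref{thm:path}}=K(3K+1)+2$, and let $F$ be as in Lemma \ref{lem:jump}.

Let $D$ be the component of $G\setminus N[P]$ that includes $A$, and let $S=N(D)\subseteq N(P)$. A connected set touching both $A$ and $P$ meets $D\cup S$ and is not a subset of $D$, so it meets $S$. It is therefore enough to choose $Z$ so that every vertex of $S$ has a neighbor in $Z$.

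We may assume that $S\ne\varnothing$. Replace $P$ by a minimal subpath $p_0\dd\cdots\dd p_n$ in which every vertex of $S$ has a neighbor; we may assume that $n\ge1$. By minimality, there are $u,u'\in S$ whose only neighbors in $P$ are $p_0$ and $p_n$, respectively. Let $R=r_0\dd\cdots\dd r_m$ be a path from $r_0=u$ to $r_m=u'$ with interior in $D$. Then $(P,R)$ is a split cycle.

Let $J$ be the set of all $j$ with $0<j<n$ such that $p_j$ is the first neighbor in $P$ of some vertex of $S$. For each $j\in J$, fix such a vertex $v_j$, and note that $v_j\notin R$. Take a path from $v_j$ to $u$ with interior in $D$, and let $W_j$ be its initial segment up to the first vertex $w_j$ that has a neighbor in $R$. Then $W_j$ is a jump over $(P,R)$, and $W_j\setminus v_j\subseteq D$. Let $r_{b_j}$ be the first neighbor of $w_j$ in $R$. The span of $W_j$ is $j+b_j$, so $j+b_j\in F$.

\sta{\label{sta:span} For each $\sigma\in F$, at most $3K+1$ indices $j\in J$ satisfy $j+b_j=\sigma$.}

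Let $i$ be the least such index, and let $j$ be any other. Then $j>i$ and $b_j<b_i$.

Suppose first that $W_j\setminus w_j$ touches $W_i\setminus v_i$. The union of these two sets is then connected and includes $v_j$ and $w_i$. Within it, only $v_j$ has a neighbor in $P$, and only $w_i$ has a neighbor in $R$. So it includes a jump over $(P,R)$ of span $j+b_i$. Hence $j+b_i\in F$, and at most $K$ indices $j$ are of this kind.

Now suppose that $W_j\setminus w_j$ is anticomplete to $W_i\setminus v_i$. Let $X=p_0\dd\cdots\dd p_i\dd v_i$. Let $Y$ be the path $r_0\dd\cdots\dd r_{b_i}$ followed by the (possibly empty) path $W_i\setminus v_i$, traversed from $w_i$. Since $i<n$, the pair $(X,Y)$ is a split cycle. Consider the path
\[
Q=p_{i+1}\dd\cdots\dd p_j\dd v_j\dd W_j\dd w_j .
\]
It is disjoint from $X\cup Y$, because $b_j\neq b_i$ implies $w_j\ne w_i$. As $j<n$, the only vertex of $Q$ with a neighbor in $Y$ is $w_j$. Its first neighbor in $Y$ is $r_{b_j}$, since $b_j<b_i$. Also, $p_{i+1}$ has a neighbor in $X$, and no vertex of $X$ other than $p_i$ and $v_i$ has a neighbor in $Q$.

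Let $v$ be the vertex of $Q$ closest to $w_j$ that has a neighbor in $X$. The subpath of $Q$ from $v$ to $w_j$ is a jump over $(X,Y)$, of span $i+b_j$ or $i+1+b_j$. One of these two numbers therefore lies in $F$. Since $b_j=\sigma-j$ determines $j$, at most $2K$ indices $j$ are of this kind. This proves \eqref{sta:span}.

\medskip

By \eqref{sta:span}, $|J|\le K(3K+1)$. The set $Z=\{p_0,p_n\}\cup\{p_j: j\in J\}$ includes the first neighbor in $P$ of every vertex of $S$, as required.
\end{proof}

\section{Reducing to a block}
\label{sec:reduction}

Here we deduce Theorem \ref{thm:main} from the next statement, whose proof occupies Sections \ref{sec:theta} and \ref{sec:clique}.

\begin{restatable}{theorem}{blockThm}
\label{thm:block}
Given $c,s\in\poi$, there are $m=f_{\ref{thm:block}}(c,s)$ and $n=g_{\ref{thm:block}}(c,s)$ in $\poi$ such that no $(c,s)$-tame graph has an $(m,n)$-block.
\end{restatable}

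A \emph{bramble} is a family of connected sets, every two of which touch. Its \emph{order} is the least size of a set of vertices that meets all its members. The following three classical theorems are the only outside results we use.

\begin{theorem}[Seymour, Thomas \cite{ST}]
\label{thm:ST}
If $\tw(G)\ge w$, then $G$ has a bramble of order greater than $w$.
\end{theorem}

\begin{theorem}[Menger \cite{Menger}]
\label{thm:menger}
Two distinct nonadjacent vertices that cannot be separated by deleting fewer than $n$ other vertices are the ends of an $n$-banana.
\end{theorem}

\begin{theorem}[Ramsey \cite{Ramsey}]
\label{thm:ramsey}
Given $h,r\in\poi$, there is $\rho(h,r)\in\poi$ such that whenever the pairs from a set of size at least $\rho(h,r)$ are colored with at most $r$ colors, some $h$ elements have all their pairs colored alike.
\end{theorem}

We first show that every bramble is dominated by a few vertices.

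\begin{lemma}
\label{lem:bramble}
If $\cl(G)\le c$ and $\mca B$ is a bramble in $G$, then some set of at most $f_{\ref{thm:path}}(c)+1$ vertices touches every member of $\mca B$.
\end{lemma}

\begin{proof}
We may assume that $\mca B\neq\varnothing$. All members lie in one component of $G$, so we may also assume that $G$ is connected.

\sta{\label{sta:gyarfas} Some path touches every member of $\mca B$.}

Suppose not. For every path $P$, the members anticomplete to $P$ lie in a single component $D(P)$ of $G\setminus N[P]$. Choose $P$ with $|D(P)|$ minimum and, subject to that, with $|P|$ minimum. Let $p$ be an end of $P$. Some $u\in N(D(P))$ has $p$ as its only neighbor in $P$. If $|P|=1$, this holds because $G$ is connected; if $|P|>1$, it holds because otherwise $D(P\setminus p)=D(P)$. Now $P\cup\{u\}$ is a path, and $D(P\cup\{u\})\subseteq D(P)\setminus N(u)$. This contradicts the choice of $P$ and proves \eqref{sta:gyarfas}.

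\medskip

Take a minimal path as in \eqref{sta:gyarfas}. We may assume that it has at least two vertices. Delete one of its ends $u$, and call the remaining path $P$. Some $A\in\mca B$ is anticomplete to $P$, and every member of $\mca B$ touches $A$. The set $Z$ given by Theorem \ref{thm:path} therefore touches every member that touches $P$. All other members touch $u$, so $Z\cup\{u\}$ is as required.
\end{proof}

We can now prove the main theorem.

\mainThm*

\begin{proof}
Define
\begin{gather*}
k=f_{\ref{thm:path}}(c),\qquad s=\rho(t+1,2),\qquad m=f_{\ref{thm:block}}(c,s),\qquad n=g_{\ref{thm:block}}(c,s),\\
m'=\rho(m+t,2),\qquad f_{\ref{thm:main}}=m'+(k+1)n.
\end{gather*}
Suppose that $\tw(G)\ge f_{\ref{thm:main}}$ and that neither (a) nor (b) holds. Each side of a $K_{s,s}$ subgraph would include a stable set of size $t$, giving an induced $K_{t,t}$. Hence $G$ is $(c,s)$-tame.

By Theorem \ref{thm:ST}, $G$ has a bramble $\mca B$ of order greater than $f_{\ref{thm:main}}$. Call a vertex $x$ \emph{light} if some set of fewer than $n$ vertices meets all members of $\mca B$ that touch $x$. Let $H$ be the set of vertices that are not light.

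The members of $\mca B$ disjoint from $H$ form a bramble in $G\setminus H$. By Lemma \ref{lem:bramble}, some set of at most $k+1$ light vertices touches all of them. So $\mca B$ has order at most $|H|+(k+1)n$, and hence $|H|>m'$. As $G$ does not contain $K_{t+1}$, there is a stable set $X\subseteq H$ of size $m$.

Let $x,z\in X$ be distinct, and let $Z$ be a set of fewer than $n$ other vertices. Since $x$ and $z$ are not light, there are $B,B'\in\mca B$, both disjoint from $Z$, that touch $x$ and $z$, respectively. The set $\{x,z\}\cup B\cup B'$ is connected, so $Z$ does not separate $x$ from $z$. By Theorem \ref{thm:menger}, $X$ is an $(m,n)$-block, contrary to Theorem \ref{thm:block}.
\end{proof}

\section{From a banana to a theta}
\label{sec:theta}

In this section, we show how to make paths anticomplete in a tame graph. Given a family $\mca Q$ of paths, call a set of vertices \emph{$\mca Q$-full} if it touches every member of $\mca Q$.

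\begin{lemma}
\label{lem:full}
Given $c,s\in\poi$, there is $f_{\ref{lem:full}}=f_{\ref{lem:full}}(c,s)\in\poi$ for which the following holds, where $k=f_{\ref{thm:path}}(c)$. Let $\mca Q$ be a family of at least $f_{\ref{lem:full}}$ pairwise anticomplete paths in a $(c,s)$-tame graph. Then there do not exist $ks$ pairwise disjoint $\mca Q$-full paths, each of which is anticomplete to some $\mca Q$-full connected set.
\end{lemma}

\begin{proof}
Define $f_{\ref{lem:full}}=k^{ks}s\binom{ks}{s}$, and suppose that $P_1,\dots,P_{ks}$ are such paths. By Theorem \ref{thm:path}, some $y_1\in P_1$ touches at least a $1/k$ fraction of the members of $\mca Q$. Keep only those members, and repeat with $P_2,\dots,P_{ks}$. We obtain distinct vertices $y_1,\dots,y_{ks}$ and a family $\mca Q'\subseteq\mca Q$ of size at least $s\binom{ks}{s}\ge2$ such that every $y_i$ is $\mca Q'$-full. No $y_i$ lies in a member of $\mca Q'$, since it also touches another member.

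For each $Q\in\mca Q'$, apply Theorem \ref{thm:path} with $P=Q$ and with $A$ another member of $\mca Q'$. Every $y_i$ touches both, so some $v_Q\in Q$ is adjacent to $s$ of the vertices $y_1,\dots,y_{ks}$. By the pigeonhole principle, $s$ of the vertices $v_Q$ have $s$ common neighbors. This is a $K_{s,s}$ subgraph, a contradiction.
\end{proof}

Note that, since $ks\ge2$, Lemma \ref{lem:full} rules out $ks$ pairwise anticomplete $\mca Q$-full paths: any one of them can serve as the connected set for another.

\begin{lemma}
\label{lem:theta}
Given $c,s,q\in\poi$, there is $f_{\ref{lem:theta}}=f_{\ref{lem:theta}}(c,s,q)\in\poi$ such that in a $(c,s)$-tame graph, every $f_{\ref{lem:theta}}$-banana includes a $q$-theta.
\end{lemma}

\begin{proof}
Define
\[
k=f_{\ref{thm:path}}(c),\qquad h=\max\{q,\ ks+f_{\ref{lem:full}}(c,s)\},\qquad f_{\ref{lem:theta}}=\rho(h,3c+1).
\]
Let $x$ be an end of the banana, and let $Q_1,Q_2,\dots$ be the interiors of its paths. Number the vertices of each $Q_i$ by $1,2,\dots$, starting from the neighbor of $x$, and call these numbers \emph{heights}.

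We color each pair $i<j$. If $Q_i$ and $Q_j$ are anticomplete, the color is $0$. Otherwise, choose an edge from a vertex of $Q_i$ of height $a$ to a vertex of $Q_j$ of height $b$, with $a+b$ minimum. The color is then the pair consisting of $a+b$ and the sign of $a-b$. By minimality, $x$, the first $a$ vertices of $Q_i$ and the first $b$ vertices of $Q_j$ form an induced cycle of length $a+b+1$. So at most $3c+1$ colors occur, and by Theorem \ref{thm:ramsey} we may assume that all pairs from $\poi_h$ have the same color.

If this color is $0$, we have a $q$-theta. Suppose instead that $a+b=\sigma$ for all these pairs. If the sign is zero, then the vertices of height $\sigma/2$ in $Q_1,\dots,Q_h$ form a clique of size $h\ge2s$, which is impossible. Thus, reversing the order of the indices if necessary, we have $a>\sigma/2>b\ge1$ whenever $i<j\le h$.

For $ks<j\le h$, let $R_j$ be the subpath of $Q_j$ formed by the vertices of height less than $\sigma/2$. By the minimality of $a+b$, these paths are pairwise anticomplete; let $\mca R$ be the family they form. For $i\le ks$, let $P_i$ be $Q_i$ without its vertex of height $1$. Since $a\geq2$ and $b<\sigma/2$, each $P_i$ is $\mca R$-full. Moreover, $\{x\}$ is $\mca R$-full and anticomplete to each $P_i$. This contradicts Lemma \ref{lem:full}.
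\end{proof}

\section{From thetas to a subdivided clique}
\label{sec:clique}

It remains to prove Theorem \ref{thm:block}, which we restate.

\blockThm*

\begin{proof}
Define
\begin{gather*}
k=f_{\ref{thm:path}}(c),\qquad h=k+2,\qquad r=\max\{h^2,\ ks+f_{\ref{lem:full}}(c,s)\},\qquad q=\rho\bigl(r,2^{h^4}\bigr),\\
m=ksh^3,\qquad n=f_{\ref{lem:theta}}(c,s,2^mq+m).
\end{gather*}
Suppose that $X$ is an $(m,n)$-block in a $(c,s)$-tame graph. By Lemma \ref{lem:theta}, each pair $e\subseteq X$ is the set of ends of a $(2^mq+m)$-theta. At most $m$ of the interiors of its paths meet $X$. Among the others, choose $q$ interiors $Q_{e,1},\dots,Q_{e,q}$ that all have the same set $X_e$ of neighbors in $X$. Note that $e\subseteq X_e$.

\sta{\label{sta:subset} There is a set $X'\subseteq X$ of size $h$ such that $X_e\cap X'=e$ for every pair $e\subseteq X'$.}

The vertices of $X_e$ are pairwise anticomplete one-vertex paths, and each is $\{Q_{e,1},\dots,Q_{e,q}\}$-full. So $|X_e|<ks$ by Lemma \ref{lem:full}. Hence there are at most $ksm^2/2$ triples of the form $e\cup\{x\}$ with $x\in X_e\setminus e$. A uniformly random $h$-subset of $X$ includes a given triple with probability at most $(h/m)^3$. The expected number of such triples in it is therefore at most $ksh^3/(2m)=1/2$, so some $h$-subset includes none. This proves \eqref{sta:subset}.

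\sta{\label{sta:clean} For each pair $e\subseteq X'$ we can choose $Q_e\in\{Q_{e,1},\dots,Q_{e,q}\}$ so that the chosen paths are pairwise anticomplete.}

Color each pair $i<j$ from $\poi_q$ by the set of all $(e,e')$, where $e,e'$ are pairs from $X'$, such that $Q_{e,i}$ touches $Q_{e',j}$. There are at most $2^{h^4}$ colors, so by Theorem \ref{thm:ramsey} we may assume that all pairs from $\poi_r$ have the same color. If some $(e,e')$ belongs to this color, then the pairwise anticomplete paths $Q_{e,1},\dots,Q_{e,ks}$ are $\{Q_{e',j}: ks<j\le r\}$-full, contrary to Lemma \ref{lem:full}. Thus the color is the empty set, and $Q_{e,i}$ is anticomplete to $Q_{e',j}$ for all $e,e'$ and all distinct $i,j\in\poi_r$. Since $r\ge h^2$, we can use a different index for each pair $e$. This proves \eqref{sta:clean}.

\medskip

By \eqref{sta:subset} and \eqref{sta:clean}, the set $X'$ and the paths $Q_e$ together induce a subdivision of $K_h$ in which every edge is subdivided. Write $X'=\{x_0,\dots,x_{k+1}\}$, and let
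\[
P=x_1\dd Q_{\{x_1,x_2\}}\dd x_2\dd\cdots\dd x_k\dd Q_{\{x_k,x_{k+1}\}}\dd x_{k+1}.
\]
Then $P$ is a path anticomplete to $A=\{x_0\}$. For each $i\in\poi_{k+1}$, the path $Q_{\{x_0,x_i\}}$ touches both $A$ and $P$, and $x_i$ is the only vertex of $P$ that it touches. So the set $Z$ given by Theorem \ref{thm:path} includes all of $x_1,\dots,x_{k+1}$, although $|Z|\le k$. This contradiction proves Theorem \ref{thm:block}, and with it Theorem \ref{thm:main}.
\end{proof}

\section{AI Disclosure}

The proof and the text of this paper were produced by an AI model.

\end{document}
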